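# REVERSIBILITY AND ENTROPY PRODUCTION FOR FRACTIONAL DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

We determine, in any dimension, which elliptic equations driven by a fractional Brownian motion with Hurst index $H\neq1/2$ have a reversible stationary solution. The noise may be multiplicative when $H>1/2$. For additive noise on $\mathbb R^d$, Kolmogorov's condition that the drift be a gradient is replaced by the condition that it be the gradient of a *quadratic* function. For additive noise and a Lipschitz dissipative drift, we also prove that the reversed process is a fractional diffusion only when the drift is affine, and we compute the entropy production. It is given by a stochastic derivative of order $2H$ with respect to the present, and it is positive except for symmetric Ornstein–Uhlenbeck processes.

**1. Introduction.** A stationary Wiener diffusion $dX_t=b(X_t)\,dt+dW_t$ with density $p$ has two velocities. Nelson [18] obtained them by conditioning the quotient
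$$\Delta_hX_t=\frac{X_{t+h}-X_t}{h}$$
on the past (for $h>0$) or on the future (for $h<0$). They are $D_+X=b(X)$ and $D_-X=b(X)-\nabla\log p(X)$, and they govern time reversal through three classical facts. The reversed process is a diffusion with drift $-D_-X$ [6, 11]. The process is reversible if and only if $b$ is a gradient [15]; see also [4]. The relative entropy between the process and its reversal grows at the rate $\frac12\mathrm E|D_+X+D_-X|^2$, called the entropy production [12].

Darses and Nourdin [3] began to extend this theory to equations driven by a fractional Brownian motion $B$. They showed that conditioning on the past gives no limit in general. For scalar elliptic equations with $H>1/2$, they showed that conditioning on the present gives a limit, the same from both sides. They also singled out backward representations as a difficulty. Darses and Saussereau [5] then represented the reversal of a drifted fractional Brownian motion, for $H>1/2$, as another one with an adapted drift; see [14] for the reversal of the forward processes of generative models. In physics, entropy production under colored noise is computed by formal path integrals involving the inverse covariance of the noise [2]. For Ornstein–Uhlenbeck noise, it is known in this way to vanish in harmonic potentials [17]. Fractional noise is discussed in [13]. To our knowledge, none of the three classical facts has had a proved counterpart for nonlinear fractional diffusions.

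This paper provides the three counterparts. For $dX_t=b(X_t)\,dt+dB_t$ with $b$ Lipschitz and dissipative, the reversed process solves an equation of the same kind only if $b$ is affine (Theorem 11). The process is reversible only if, in addition, $\nabla b$ is symmetric. The entropy production exists (Theorem 16), and for a smooth gradient drift it equals
$$\frac{2\cot\pi H}{\pi}\int_0^\infty \mathrm E\Big[b(X_0)\cdot \mathrm E[\Delta_hX_0+\Delta_{-h}X_0\mid X_0]\Big]\frac{dh}{h^{2H}}.$$
It vanishes only in the reversible case (Theorem 18). Thus, although $X$ is not Markov, its irreversibility can always be detected by conditioning on the present. The classification of reversible equations (Theorem 12) needs no growth condition on $b$. It covers multiplicative noise with noncommuting vector fields when $H>1/2$. We do not treat multiplicative noise with $H<1/2$, and the entropy results concern additive noise only.

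Section 2 collects the facts we need on the noise and on stationary solutions. Section 3 defines the notions attached to time reversal and treats linear equations. In Section 4, we compare the forward and backward descriptions of the interaction between two separated time intervals. Section 5 contains the classification, and Section 6 is devoted to entropy production.

**2. Basic notions for fractional diffusions.** Throughout, $H\in(0,1)$, $H\ne1/2$, and $B=(B_t)_{t\in\mathbb R}$ is a $d$-dimensional fractional Brownian motion with independent components and $B_0=0$. All $\sigma$-fields are completed. For Gaussian measures, we refer to [1].

2.1. *The Cameron–Martin space.* Let $\mathcal D(U)$ be the space of smooth $\mathbb R^d$-valued functions with compact support in the interior of $U\subset\mathbb R$, and let $\mathcal D=\mathcal D(\mathbb R)$. For $h\in\mathcal D$ and a continuous path $y$, set $y(h)=-\int h'\cdot y\,dt$. With $\hat h(\xi)=\int e^{-i\xi t}h(t)\,dt$, we have
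$$\mathrm E[B(h)^2]=\frac{\kappa}{2\pi}\int|\hat h(\xi)|^2|\xi|^{1-2H}d\xi,\qquad \kappa=\Gamma(2H+1)\sin\pi H .$$
These variables are dense in the Gaussian space $\mathcal H_1$ of $B$.

Let $\Lambda$ be the Fourier multiplier $\kappa^{-1}|\xi|^{2H-1}$, and let $\mathcal G$ be the completion of $\mathcal D$ for the norm $\|g\|^2=\int g\cdot\Lambda g\,dt$. The map
$$\zeta(g)=-\int(\Lambda g)'(t)\cdot B_t\,dt,\qquad g\in\mathcal D, \tag{1}$$
extends to an isometry from $\mathcal G$ onto $\mathcal H_1$, with $\mathrm E[\zeta(g)B(h)]=\int g\cdot h\,dt$. The primitives of the elements of $\mathcal G$ form the Cameron–Martin space of $B$. The variable $\zeta(g)$ is orthogonal to the increments of $B$ in an open interval if and only if $g$ vanishes there.

The space $\mathcal G$ is a homogeneous Sobolev space of order $H-\frac12\in(-\frac12,\frac12)$. It is classical that, if $U$ is a finite union of compact intervals, $\mathcal D(U)$ is dense in the space $\mathcal G_U$ of elements of $\mathcal G$ supported in $U$. Finally, the formula for the Fourier transform of $|t|^{-2H}$ gives, for $t$ outside the support of $g\in\mathcal D$,
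$$\Lambda g(t)=\int G(t-s)g(s)\,ds,\qquad G(t)=\frac{\cot\pi H}{2\pi H}\,|t|^{-2H}. \tag{2}$$
The hypothesis $H\neq1/2$ will enter through $G\neq0$.

2.2. *Finite horizon.* Let $\gamma_T$ be the law of $B|_{[0,T]}$ and $|\cdot|_T$ its Cameron–Martin norm. Write $\|f\|_T=|\int_0^\cdot f|_T$. Then
$$\|f\|_T=\sup\Big\{\int f\cdot h: h\in\mathcal D([0,T]),\ \mathrm E[B(h)^2]\le1\Big\}=\min\{\|g\|:g=f\text{ on }(0,T)\}. \tag{3}$$
This is finite if $f$ is Hölder continuous of positive order greater than $H-\frac12$.

On $[0,T]$, we have $B_t=\int_0^tK_H(t,s)\,dW_s$ for a Wiener process $W$ with the same filtration as $B$. The operator $\mathcal K_H$ with kernel $K_H$ is an isometry from $L^2([0,T];\mathbb R^d)$ onto the Cameron–Martin space; see [19].

2.3. *The equation.* The state space is $\mathbb M=\mathbb R^{k}\times\mathbb T^{d-k}$ with $0\le k\le d$. We study
$$dX_t=\sigma(X_t)\,dB_t+b(X_t)\,dt \tag{4}$$
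under either of the following assumptions.

(A1) $\sigma$ is the identity matrix and $b$ is $C^1$.

(A2) $H>1/2$, $b$ and $\sigma$ are smooth, and $\sigma$, $\sigma^{-1}$ and all derivatives of $\sigma$ are bounded.

Under (A2), integrals are Young integrals. We set
$$a=\sigma^{-1}b,\qquad M(x)=\nabla a(x)\,\sigma(x),\qquad V_w(x)=\sigma(x)w\quad(w\in\mathbb R^d).$$

Fix $\alpha\in(0,H)$, with $\alpha>1/2$ under (A2). For $I=[s,t]$, let $E_I$ be the closure, in the $\alpha$-Hölder norm, of the smooth paths vanishing at $s$. This separable space contains $B_\cdot-B_s$ a.s., and the primitives of elements of $\mathcal D(I)$ are dense in it.

We use the following standard facts [7, 20]. The equation $dx=\sigma(x)\,dy+b(x)\,dr$, $x_s=p$, has a unique maximal solution. The set $O_p$ of drivers $y\in E_I$ for which it exists on $I$ is open, and $y\mapsto x$ is $C^1$ on $O_p$. The derivative of $x_t$ in the direction $\int_s^\cdot g$ is
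$$\int_s^tJ_{t,r}\,\sigma(x_r)g(r)\,dr, \tag{5}$$
where $J_{t,r}$ is the Jacobian matrix of the flow from time $r$ to time $t$. When $b=0$, the flow over $I$ is a diffeomorphism $\Phi^y$ of $\mathbb M$, depending continuously on $y$.

2.4. *Stationary solutions.* For a process $X=(X_t)_{t\in\mathbb R}$ with locally $\alpha$-Hölder paths, let $Y_t=\int_0^t\sigma^{-1}(X_s)\,dX_s$, and let $\mathcal P_s$ be the $\sigma$-field generated by $(X_r)_{r\le s}$.

DEFINITION 1. A stationary process $X$ as above is a *stationary solution with drift* $b$ if:

(i) $B_t:=Y_t-\int_0^ta(X_s)\,ds$ is a fractional Brownian motion;

(ii) for each $s$, every element of $\mathcal H_1$ orthogonal to the increments of $B$ in $(-\infty,s]$ is independent of $\mathcal P_s$.

This is a property of the law of $X$. Condition (ii) says that the conditional law of $(X_r)_{r\le s}$ given $B$ depends only on the increments of $B$ before $s$. It is the usual nonanticipation condition of [9, 10], where existence and uniqueness are proved under dissipativity assumptions. Our results apply to every stationary solution.

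Let $\mathcal L\subset\mathcal H_1$ be a closed subspace orthogonal to the increments before $s$. Splitting $\mathcal L^\perp$ into the span of these increments and its complement, we deduce from (ii) that
$$\mathcal L\text{ is independent of the }\sigma\text{-field generated by }\mathcal P_s\text{ and }\mathcal L^\perp . \tag{6}$$

LEMMA 2. *Assume (A1), with $\mathbb M=\mathbb R^d$ and $L=\sup|\nabla b|<\infty$. Let $X$ be a stationary solution and $g\in\mathcal D$. If $f$ is $C^1$ and Lipschitz, with $f(X_0)\in L^2$, then*
$$\mathrm E[f(X_0)\zeta(g)]=\int_{-\infty}^0\mathrm E[\nabla f(X_0)J_{0,s}]\,g(s)\,ds .$$
*Moreover, $|J_{0,s}-\mathrm{Id}|\le e^{L|s|}-1$.*

PROOF. The last bound is Gronwall's lemma. For $g\neq0$, write $B=B^\circ+\eta\int_0^\cdot g$ with $\eta=\zeta(g)/\|g\|^2$. Take $s_0<0$ to the left of the support of $g$. By (6), $\eta$ is independent of $(X_{s_0},B^\circ)$. Given this pair, $X_0$ is a Lipschitz function of $\eta$ whose derivative is given by (5). We conclude by integrating by parts in $\eta$. □

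**3. Notions related to time reversal.** Let $X$ be a stationary solution with drift $b$, and set $\bar X_t=X_{-t}$.

DEFINITION 3. We say that $X$ is *reversible* if $\bar X$ has the same law as $X$. It satisfies *detailed balance* if $(X_0,X_t)$ and $(X_t,X_0)$ have the same law for every $t$. A function $\bar b$, with the regularity required of $b$, is a *backward drift* if $\bar X$ is a stationary solution with drift $\bar b$ and the same $\sigma$.

A reversible solution has backward drift $b$. In general, if $\bar b$ is a backward drift and $\bar a=\sigma^{-1}\bar b$, the noise of $\bar X$ is $(B^*_{-t})_{t\in\mathbb R}$, where
$$B^*_t=Y_t+\int_0^t\bar a(X_s)\,ds=B_t+\int_0^t(a+\bar a)(X_s)\,ds. \tag{7}$$

DEFINITION 4. Let $P_T$ and $\bar P_T$ be the laws of $(X_t)_{0\le t\le T}$ and $(X_{T-t})_{0\le t\le T}$. The *entropy production* of $X$ is
$$\mathrm{ep}=\lim_{T\to\infty}\frac1T\,\mathrm{Ent}(P_T\mid\bar P_T),$$
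when the limit exists. Here $\mathrm{Ent}$ denotes relative entropy.

Linear equations behave as they do for Wiener noise.

PROPOSITION 5. *Assume (A1) on $\mathbb R^d$ with $b(x)=Ax$, where the eigenvalues of $A$ have negative real parts. Let $\Sigma$ solve $A\Sigma+\Sigma A^{\top}=-\mathrm{Id}$. The stationary solution has backward drift $x\mapsto\bar Ax$, where $\bar A=\Sigma A^\top\Sigma^{-1}$. It is reversible if $A$ is symmetric.*

PROOF. The stationary solution is necessarily $X_t=\int_{-\infty}^te^{(t-s)A}dB_s$. It is Gaussian, with spectral density $\frac\kappa{2\pi}|\xi|^{1-2H}f_A(\xi)$, where
$$f_A(\xi)=(i\xi-A)^{-1}(-i\xi-A^\top)^{-1}=(i\xi-A)^{-1}\Sigma+\Sigma(-i\xi-A^\top)^{-1}.$$
The matrix $\bar A$ satisfies the Lyapunov equation with the same $\Sigma$, and this gives $f_{\bar A}(\xi)=f_A(-\xi)$. If $A$ is symmetric, then $\Sigma=-\frac12A^{-1}$ and $\bar A=A$. □

REMARK 6. First-order derivatives with respect to the present cannot decide reversibility. Assume (A1) on $\mathbb R$, with $H>1/2$ and $b(X_0)\in L^2$. Let $f$ be smooth with compact support, and let $F'=f$. Since $\mathrm E[F(X_h)-F(X_0)]=0$, Taylor's formula gives
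$$\mathrm E[f(X_0)\Delta_hX_0]=O(|h|^{2H-1}).$$
So both weak derivatives with respect to the present, in the sense of [3], vanish whatever the drift.

**4. Backward drifts.** For Wiener diffusions, bridges can be used to recognize gradient drifts [21]. Here we use two bridges, on intervals $I_1=[s_1,t_1]$ and $I_2=[s_2,t_2]$ with $t_1<s_2$. For Wiener noise they would be conditionally independent. For fractional noise they interact, and we can compute the interaction in each direction of time.

4.1. *Two Gaussian lemmas.* Write $E_j=E_{I_j}$ and $B^j=(B_t-B_{s_j})_{t\in I_j}$. Since $G$ is smooth away from $0$, the expression
$$\Theta(y,z)=\int_{I_1}\int_{I_2}G(t-s)\,dy_s\cdot dz_t$$
defines, by integration by parts, a continuous bilinear form on $E_1\times E_2$. We call a finite measure on $E_I$ *regular* if it has full support and is quasi-invariant under translation by the primitives of elements of $\mathcal D(I)$.

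LEMMA 7. *Let $\mathcal O$ be generated by the increments of $B$ within each of $(-\infty,s_1]$, $[t_1,s_2]$ and $[t_2,\infty)$. The conditional law of $(B^1,B^2)$ given $\mathcal O$ has the form*
$$e^{-\Theta(y,z)}\mu_1(dy)\,\mu_2(dz),$$
*where $\mu_1,\mu_2$ are random regular measures.*

PROOF. We identify elements of $\mathcal G$ with their primitives. The conditional law is the translate, by the conditional mean $(y_0,z_0)$, of the centered Gaussian measure $\gamma$ with Cameron–Martin space $\mathcal G_{I_1\cup I_2}$. By (2) and density, for $g_j\in\mathcal G_{I_j}$,
$$\|g_1+g_2\|^2=\|g_1\|^2+\|g_2\|^2+2\Theta(g_1,g_2). \tag{8}$$
Let $\gamma_j$ be the centered Gaussian measure on $E_j$ with Cameron–Martin space $\mathcal G_{I_j}$. It describes the fluctuation of $B^j$ given the increments of $B$ on both sides of $I_j$, and it is regular.

Since $\Theta\in L^2(\gamma_1\otimes\gamma_2)$, its restriction to $\mathcal G_{I_1}\times\mathcal G_{I_2}$ is Hilbert–Schmidt. Its singular values $c_n$ are less than $1$, because (8) is positive for nonzero pairs. Hence $\Theta=\sum_nc_n\eta_n\eta_n'$ a.s., with independent standard Gaussian coordinates $\eta_n$ on $E_1$ and $\eta'_n$ on $E_2$. It follows that $e^{-\Theta}\gamma_1\otimes\gamma_2$ is finite. After normalization, it is the centered Gaussian measure with Cameron–Martin norm (8), that is, $\gamma$.

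It remains to translate by $(y_0,z_0)$. The difference $\Theta(y-y_0,z-z_0)-\Theta(y,z)$ is the sum of a continuous affine function of $y$ and one of $z$. These are absorbed into $\mu_1$ and $\mu_2$. □

LEMMA 8. *Let $\mu$ be a regular measure on $E_I$ and $p\in\mathbb M$. For $y\in O_p$, let $F(y)$ be the endpoint of the solution started at $p$. For $F_*\mu$-almost every $q$, the support of $\mu(\cdot\mid F=q)$ in $O_p$ is the whole fiber $F^{-1}(q)$.*

PROOF. Fix $y_0\in O_p$. Taking $g$ concentrated near the right end of $I$ in (5), we find a $d$-dimensional space $\mathcal L$ of primitives of elements of $\mathcal D(I)$ on which $DF(y_0)$ is invertible. Write $E_I=\mathcal L\oplus E'$ with $E'$ closed. By quasi-invariance, $\mu$ is equivalent to $\mathrm{Leb}\otimes\mu'$, where the projection $\mu'$ of $\mu$ on $E'$ has full support.

By the inverse function theorem, $\ell+y'\mapsto(F(\ell+y'),y')$ maps arbitrarily small open neighborhoods $N$ of $y_0$ diffeomorphically onto products of open sets. For such $N$, the measure $F_*(\mu|_N)$ is equivalent to Lebesgue measure on $F(N)$. Choose a countable base of $O_p$ made of such sets. Then $F_*\mu\ll\mathrm{Leb}$.

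For $N$ in this base, the set $\{q\in F(N):\mu(N\mid F=q)=0\}$ is null for $F_*(\mu|_N)$. It is therefore Lebesgue-null, and hence $F_*\mu$-null. So, for almost every $q$, the conditional measure charges each element of the base that meets $F^{-1}(q)$. □

4.2. *The constraint on a backward drift.*

PROPOSITION 9. *Assume (A1) or (A2). Let $X$ be a stationary solution with drift $b$ and backward drift $\bar b$, and set $\bar M=\nabla\bar a\,\sigma$. Then $S=M+\bar M$ is a constant symmetric matrix, and*
$$M(p)^\top M(q)=\bar M(p)^\top\bar M(q)\qquad\text{for all }p,q\in\mathbb M. \tag{9}$$

PROOF. Let $\mathcal E$ be generated by the $X_t$ with $t\notin(s_1,t_1)\cup(s_2,t_2)$.

*First step: the forward description.* Let $\mathcal E_0=\mathcal P_{s_1}\vee\mathcal O$. By (6) with $\mathcal L=\zeta(\mathcal G_{I_1\cup I_2})$, Lemma 7 also gives the conditional law of $(B^1,B^2)$ given $\mathcal E_0$. On any interval, the path determines the increments of the noise. Conversely, these increments and the initial point determine the path. Hence $\mathcal E$ is generated by $\mathcal E_0$, $X_{t_1}$ and $X_{t_2}$.

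Given $\mathcal E_0$, the point $X_{t_1}$ is a function of $B^1$, the point $X_{s_2}$ is a function of $X_{t_1}$, and $X_{t_2}$ is a function of $X_{s_2}$ and $B^2$. We condition on $X_{t_1}$ and then on $X_{t_2}$. The first operation disintegrates $\mu_1$ only, and the second disintegrates $\mu_2$ only. Thus the law of $(B^1,B^2)$ given $\mathcal E$ is
$$e^{-\Theta(y,z)}\mu_1'(dy)\,\mu'_2(dz), \tag{10}$$
where $\mu_j'$ is a multiple of the conditional measure of $\mu_j$ on the set $\mathcal F_j$ of drivers that lead from $X_{s_j}$ to $X_{t_j}$. By Lemma 8, $\mu_j'$ has full support in $\mathcal F_j$ a.s.

*Second step: the backward description.* For $y\in\mathcal F_j$ with associated path $x$, set
$$y^*=y+\int_{s_j}^\cdot(a+\bar a)(x_r)\,dr.$$
The map $y\mapsto y^*$ is continuous. By (7), it sends $B^j$ to the increments of $B^*$ in $I_j$.

Apply the first step to $\bar X$ on the intervals $-I_2$ and $-I_1$. The $\sigma$-field $\mathcal E$ is the same, and the interaction is unchanged by reversal because $G$ is even. Given $\mathcal E$, the path on $I_j$ and either of its drivers determine each other. So (10) is also equal to
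$$e^{-\Theta(y^*,z^*)}\mu_1^*(dy)\,\mu_2^*(dz)$$
for some finite measures $\mu_j^*$.

Fix a realization of $\mathcal E$ for which all this holds. The function $\exp(\Theta(y^*,z^*)-\Theta(y,z))$ is the density of one product measure with respect to another. Hence $\Theta(y^*,z^*)-\Theta(y,z)$ is $\mu'_1\otimes\mu_2'$-a.e. the sum of a function of $y$ and a function of $z$. Take the difference in each variable and use bilinearity. We get
$$\Theta(\tilde y^*-y^*,\tilde z^*-z^*)=\Theta(\tilde y-y,\tilde z-z) \tag{11}$$
for almost all quadruples. By continuity and full support, (11) holds for all $y,\tilde y\in\mathcal F_1$ and $z,\tilde z\in\mathcal F_2$.

*Third step: linearization.* Every smooth path on $I_j$ from $X_{s_j}$ to $X_{t_j}$ has a driver in $\mathcal F_j$. Fix $p,q\in\mathbb M$ and $u,v\in\mathbb R^d$. Choose such a path on $I_1$ that rests at $p$ during a subinterval, and let $y$ be its driver. Add $\varepsilon\varphi\,\sigma(p)u$ to the path, where $\varphi$ is a smooth scalar function supported in that subinterval, and let $\tilde y$ be the new driver. Uniformly on $I_1$,
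$$(\tilde y-y)'=\varepsilon(\varphi'u-\varphi M(p)u)+o(\varepsilon),\qquad(\tilde y^*-y^*)'=\varepsilon(\varphi'u+\varphi\bar M(p)u)+o(\varepsilon).$$
Do the same on $I_2$ with $q$, $v$ and a function $\psi$. Divide (11) by $\varepsilon^2$ and let $\varepsilon\to0$. After an integration by parts, and since $u,v$ are arbitrary, we obtain
$$k_1\big[S(q)-S(p)^\top\big]=k_0\big[M(p)^\top M(q)-\bar M(p)^\top\bar M(q)\big],$$
where $k_0=\iint G(t-s)\varphi(s)\psi(t)\,ds\,dt$ and $k_1$ is the same integral with $G'$ in place of $G$.

Let $\varphi$ and $\psi$ tend to Dirac masses at $s$ and $t$. Then $k_0\to G(t-s)\neq0$ and $k_1/k_0\to-2H/(t-s)$. As $t-s$ can vary, both brackets vanish. The identity $S(q)=S(p)^\top$ for all $p,q$ says that $S$ is constant and symmetric. □

REMARK 10. Only the increments of the noise inside $I_1$ and $I_2$ appear in (11). This is why the argument needs neither moments of $X$ nor information on its density.

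4.3. *The case of additive noise.* Proposition 5 turns out to describe the only case in which a backward drift exists.

THEOREM 11. *Assume (A1), with $\mathbb M=\mathbb R^d$ and $\nabla b$ bounded. If a stationary solution has a backward drift, then $b$ is affine.*

PROOF. Here $M=\nabla b$. Substituting $\bar M=S-M$ in (9) gives
$$SM(q)+M(p)^\top S=S^2 .$$
So $SM$ is constant, and it suffices to show that $S$ is invertible.

Suppose that $Sw=0$ with $w\ne0$. Then $w\cdot(b+\bar b)$ is a constant $c$, and (7) gives $w\cdot B_t^*=w\cdot B_t+ct$. Both processes are centered, so $c=0$. Let $\varphi$ be a smooth probability density supported in $(-\delta,0)$. By (1), $\zeta(\varphi w)$ is the same variable whether computed from $B$ or from $B^*$. It is orthogonal to the increments of $B^*$ in $[0,\infty)$. By Definition 1(ii) for $\bar X$, it is independent of $X_0$.

Apply Lemma 2 to $f(x)=\arctan(w\cdot x)$ and let $\delta\to0$. We get
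$$0=\mathrm E\Big[\frac{|w|^2}{1+(w\cdot X_0)^2}\Big],$$
which is absurd. □

**5. Reversible fractional diffusions.** We now classify the reversible equations.

THEOREM 12. *Assume (A1) or (A2). Equation (4) has a reversible stationary solution if and only if the following two conditions hold.*

(a) *The matrix $M=\nabla a\,\sigma$ is constant, symmetric and nonpositive, and $a$ takes its values in the range $R$ of $M$.*

(b) *There is a smooth positive function $m$ on $\mathbb M$ such that $\operatorname{div}(mV_w)=0$ for all $w\in\mathbb R^d$ and $\int_{\{|a|\le1\}}m\,dx<\infty$.*

PROOF. *First step: (a) is necessary.* Let $X$ be reversible. Proposition 9 with $\bar b=b$ shows that $M$ is constant and symmetric. By the chain rule, $Z=a(X)$ satisfies
$$dZ_t=M\,dY_t=M(Z_t\,dt+dB_t). \tag{12}$$
Similarly, for a driver $y$ on $[0,1]$,
$$a\circ\Phi^y=a+My_1. \tag{13}$$
Let $w$ be an eigenvector, with $Mw=-\lambda w$.

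If $\lambda=0$, then $w\cdot a$ is a constant $c$. Since $w\cdot(B_t^*-B_t)=2ct$ is centered, $c=0$. So $a$ takes its values in $R$.

If $\lambda<0$, then (12) and stationarity give $w\cdot Z_0=\lambda\int_0^\infty e^{\lambda s}\,w\cdot dB_s$. This variable is correlated with $\zeta(\varphi w)$ for every smooth probability density $\varphi$ supported in $(0,1)$. That contradicts Definition 1(ii).

Hence (a) holds, and (12) gives
$$Z_t=\int_{-\infty}^te^{(t-s)M}M\,dB_s. \tag{14}$$

*Second step: (b) is necessary.* By (14), $B$ generates the same $\sigma$-field as the Gaussian process $(Z,Y)$. By the same argument for $\bar X$, so does $B^*$. Let $\pi_t$ be the conditional law of $X_t$ given this $\sigma$-field. Since $dX=\sigma(X)\,dY$, we have
$$\pi_1=\Phi^Y_*\pi_0,$$
where $\Phi^Y$ is the flow over $[0,1]$.

By nonanticipation for $X$, the measure $\pi_0$ is a function of the increments of $B$ before time $0$. By nonanticipation for $\bar X$, the measure $\pi_1$ is a function of the increments of $B^*$ after time $1$. Both are therefore measurable with respect to the $\sigma$-field $\mathcal C$ generated by $(Z_t)_{t\notin(0,1)}$ and the increments of $Y$ within $(-\infty,0]$ and within $[1,\infty)$.

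Let $k$ be a primitive of an element of $\mathcal D([0,1])$, with $k_0=0$ and $Mk_1=0$. Then $g=k'-Mk$ belongs to $\mathcal D([0,1])$. Shifting $B$ by $\int_0^\cdot g$ shifts $Y$ by $k$ and $Z$ by $Mk$, so it leaves the generators of $\mathcal C$ unchanged. Thus $k$ lies in the Cameron–Martin space of the conditional law of $Y|_{[0,1]}$ given $\mathcal C$. These $k$ are dense in $\{y\in E_{[0,1]}:My_1=0\}$. The support of that conditional law is therefore $\{y:My_1=Z_1-Z_0\}$.

By continuity, for almost every realization, $\Phi^y_*\pi_0=\pi_1$ for all $y$ in this support. Fix such a realization. Compare a fixed smooth driver in the support with the same driver preceded by another one, reparametrized on $[0,1]$. We obtain
$$\Phi^y_*\pi_0=\pi_0\qquad\text{for every piecewise smooth }y\text{ with }My_1=0. \tag{15}$$

Write $e^{V_w}$ for the time-one flow of $V_w$, and set
$$m=\int_R(e^{V_w})_*\pi_0\,dw,$$
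with $m=\pi_0$ if $R=\{0\}$. The measure $\pi_0$ is carried by $\{a=Z_0\}$. By (13), $a_*m$ is a positive multiple of Lebesgue measure on $R$. So $m$ is a nonzero Radon measure and $m(|a|\le1)<\infty$.

Let $\Pi$ be the orthogonal projection on $R$. For $v\in\mathbb R^d$ and $w\in R$, we can write
$$e^{V_v}\circ e^{V_w}=e^{V_{w+\Pi v}}\circ\Phi^y,$$
where $y$ is piecewise linear and $y_1=v-\Pi v\in\ker M$. By (15), $m$ is invariant under $e^{V_v}$. Thus $\operatorname{div}(mV_v)=0$ in the sense of distributions, for every $v$. Since $\sigma$ is invertible, this reads $\nabla m=m\,\omega$ with $\omega$ smooth. Bootstrapping in local Sobolev spaces shows that $m$ is a smooth function. It solves a linear differential equation along each segment, so it is positive.

*Third step: sufficiency.* Assume (a) and (b). By Liouville's theorem and approximation of the driver, each $\Phi^y$ preserves $m\,dx$. By (13), the image of this measure under the submersion $a:\mathbb M\to R$ is translation invariant. By (b), it is a multiple of Lebesgue measure. The coarea formula gives smooth probability measures $m_z$ on the fibers $\{a=z\}$, and
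$$\Phi^y_*m_z=m_{z+My_1}\qquad\text{for all }y\text{ and }z .$$

Define $Z$ by (14) and set $Y=B+\int_0^\cdot Z$. Given $B$, draw $X_0$ from $m_{Z_0}$, and solve $dX=\sigma(X)\,dY$ in both directions of time. Then $a(X_t)=Z_t$, so $X$ solves (4). Moreover, $X_t$ has conditional law $m_{Z_t}$ given $B$, for every $t$. This proves stationarity. It also proves Definition 1(ii), since $(X_r)_{r\le s}$ is recovered from $X_s$ and the increments of $Y$ before $s$.

In an orthonormal eigenbasis of $M$, the pairs $(w\cdot Z,w\cdot Y)$ are independent. If $Mw=0$, the pair is $(0,w\cdot B)$. If $Mw=-\lambda w\ne0$, then $w\cdot Z$ is a scalar stationary Gaussian process and $w\cdot Y_t=-\lambda^{-1}w\cdot(Z_t-Z_0)$. In both cases, the law is invariant under $t\mapsto-t$. The construction of $X$ from $(Z,Y)$ commutes with this reflection, so $X$ is reversible. □

COROLLARY 13. *A reversible stationary solution exists if and only if:*

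1. *under (A1) on $\mathbb R^d$, $b(x)=M(x-x_*)$ for some $x_*$ and some symmetric negative definite $M$;*
2. *under (A2) on $\mathbb R$, $b(x)=-\lambda\,\sigma(x)\int_{x_*}^x\frac{dy}{\sigma(y)}$ for some $x_*$ and some $\lambda>0$;*
3. *on $\mathbb T^d$, $b=0$ and the fields $V_w$ have a common smooth positive invariant density.*

PROOF. In the first case $m$ is constant, so (b) holds exactly when $M$ is invertible. In the second case $m$ is a multiple of $1/|\sigma|$, which is not integrable, so again (b) holds exactly when $M\neq0$. In the third case $a$ is bounded, so (13) forces $M=0$, and then $a=0$. □

For instance, the double-well equation $dX=(X-X^3)\,dt+dB$, which is reversible for $H=1/2$, is reversible for no other value of $H$.

**6. Entropy production.** In this section, $X$ is a stationary solution and we assume:

(D) (A1) holds on $\mathbb R^d$, $L=\sup|\nabla b|<\infty$, and $x\cdot b(x)\le C_0-c_0|x|^2$ with $c_0>0$.

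Constants $C$ do not depend on $T\ge1$. Let $\mathsf K=L^2((-\infty,0),e^{c_0s}ds;\mathbb R^d)$. The path $x=X-B$ satisfies
$$\frac d{dt}|x_t|^2\le2C_0-c_0|x_t|^2+\frac{L^2}{c_0}|B_t|^2.$$
Integrating from $-\infty$ and using stationarity, we get
$$|X_0|^2\le C(1+\|B\|_{\mathsf K}^2). \tag{16}$$
So $X_0$ has moments of all orders, and $\mathrm E|X_t-X_0|^p\le C_p|t|^{pH}$ for $|t|\le1$.

6.1. *Two estimates.* Define the finite symmetric measure $\nu_b$ by
$$\mathrm E[b(X_t)\cdot b(X_0)]=\int e^{i\xi t}\nu_b(d\xi),$$
and set $e_b=\kappa^{-1}\int|\xi|^{2H-1}\nu_b(d\xi)$.

LEMMA 14. *We have $\nu_b(\{0\})=0$, $e_b<\infty$ and $T^{-1}\mathrm E\|b(X)\|_T^2\to e_b$ as $T\to\infty$.*

PROOF. For $t\le1$, we have $\mathrm E|b(X_t)-b(X_0)|^2\le Ct^{2H}$. Hence $\nu_b(|\xi|>r)\le Cr^{-2H}$ for large $r$. For $t\ge1$,
$$\mathrm E\Big|\int_0^tb(X_s)\,ds\Big|^2=\mathrm E|X_t-X_0-B_t|^2\le Ct^{2H}.$$
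Hence $\nu_b(|\xi|\le r)\le Cr^{2-2H}$ for $r\le1$. These bounds give the first two assertions.

Expanding (3) in an orthonormal basis and using scaling, we find
$$\mathrm E\|b(X)\|_T^2=T^{2-2H}\int N(T\xi)\,\nu_b(d\xi),$$
where $N(\theta)=\|e^{i\theta\cdot}\|_1^2$ is computed for scalar complex functions.

In the minimum in (3), take $g=\chi e^{i\theta\cdot}$ with $\chi$ a smooth cutoff equal to $1$ on $[0,1]$. This gives $N(\theta)\le C(1+|\theta|)^{2H-1}$ and
$$\limsup_{|\theta|\to\infty}\kappa|\theta|^{1-2H}N(\theta)\le\int\chi^2 .$$
In the supremum, take $h$ proportional to $\chi e^{-i\theta\cdot}$ with $\chi$ supported in $(0,1)$. This bounds the corresponding lower limit from below by $(\int\chi)^2/\int\chi^2$. Letting $\chi\to\mathbf 1_{[0,1]}$, we obtain $N(\theta)\sim\kappa^{-1}|\theta|^{2H-1}$.

Since $T^{1-2H}N(T\xi)\le C(1+|\xi|^{2H-1})$, dominated convergence applies. □

For a path $x$ on $[0,T]$, put
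$$\beta(x)_t=x_t-x_0-\int_0^tb(x_s)\,ds,$$
and let $\bar\beta=\beta(X_{T-\cdot})$. Let $\ell_T$ be the measurable linear map with values in $\mathsf K$ such that $\ell_T(B|_{[0,T]})$ is the conditional expectation of $B|_{(-\infty,0)}$ given $B|_{[0,T]}$. We choose a version that is linear on a subspace of full $\gamma_T$-measure; such a subspace contains the Cameron–Martin space.

LEMMA 15. *Given $B|_{[0,T]}=\beta$, the variable $X_0$ has a density $\rho_T(\cdot\mid\beta)$. For $\mathrm{Leb}\otimes\gamma_T$-almost every $(x,\beta)$,*
$$-C\big(1+|x|^2+\|\ell_T(\beta)\|_{\mathsf K}^2\big)\le\log\rho_T(x\mid\beta)\le C. \tag{17}$$
*Moreover, $\mathrm E\|\ell_T(\bar\beta)\|^2_{\mathsf K}=o(T)$.*

PROOF. Choose $\delta>0$ with $e^{L\delta}\le3/2$, and a smooth probability density $\varphi$ supported in $(-\delta,0)$. Let $(w_i)$ be the canonical basis of $\mathbb R^d$. Write $B=B^\circ+\eta\int_0^\cdot\varphi$, where $\eta_i=\zeta(\varphi w_i)/\|\varphi w_i\|^2$. By (6), the nondegenerate Gaussian vector $\eta$ is independent of $(X_{-\delta},B^\circ)$. Also, $B=B^\circ$ on $[0,T]$.

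Given $(X_{-\delta},B^\circ)$, we have $X_0=F(\eta)$, with $|\nabla F-\mathrm{Id}|\le1/2$ by (5). So $F$ is a bi-Lipschitz diffeomorphism. The conditional density of $X_0$ at $x$ therefore lies between $C^{-1}e^{-C|x-F(0)|^2}$ and $C$.

Now take the conditional expectation given $B|_{[0,T]}$. The upper bound in (17) follows at once. For the lower bound, use Jensen's inequality and $|F(0)|\le|X_0|+\frac32|\eta|$. It remains to note that, by (16),
$$\mathrm E\big[|X_0|^2\,\big|\,B|_{[0,T]}=\beta\big]\le C(1+\|\ell_T(\beta)\|_{\mathsf K}^2).$$

For the last assertion, write $\bar\beta=\bar B+k$. Here $\bar B_t=B_{T-t}-B_T$ has law $\gamma_T$, and $k_t=-2\int_0^tb(X_{T-s})\,ds$. By Lemma 14, $\mathrm E|k|_T^2=4\mathrm E\|b(X)\|_T^2\le CT$.

Fix $\varepsilon>0$. The conditional expectation of $B|_{(-\infty,0)}$ given $B|_{[0,\infty)}$ can be approximated by a finite sum
$$\ell^\circ(B)=\sum_jB(h_j)v_j,\qquad h_j\in\mathcal D([0,T_0]),\ v_j\in\mathsf K,$$
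with mean square error at most $\varepsilon$. For $T\ge T_0$, conditioning gives $\mathrm E\|(\ell_T-\ell^\circ)(B)\|_{\mathsf K}^2\le\varepsilon$. This expectation is the squared Hilbert–Schmidt norm of $\ell_T-\ell^\circ$ on the Cameron–Martin space. Hence
$$\|(\ell_T-\ell^\circ)(k)\|_{\mathsf K}^2\le\varepsilon|k|_T^2.$$
By stationarity, $\mathrm E\|\ell^\circ(k)\|^2_{\mathsf K}$ does not depend on $T$. Also $\mathrm E\|\ell_T(\bar B)\|_{\mathsf K}^2\le\mathrm E\|B\|^2_{\mathsf K}$. Therefore $\mathrm E\|\ell_T(\bar\beta)\|_{\mathsf K}^2\le C_\varepsilon+C\varepsilon T$. □

6.2. *Computation of the entropy production.* As in Föllmer's treatment of Wiener diffusions [6], we compare the two directions of time by a Girsanov transformation.

Let $Q^{b}$ be the $\sigma$-finite law on $C([0,T];\mathbb R^d)$ of the solution with drift $b$ whose initial point has Lebesgue distribution and is independent of the noise. Under $Q^b$, the pair $(x_0,\beta(x))$ has law $\mathrm{Leb}\otimes\gamma_T$. Let $\varpi$ be the standard Gaussian density and let $Q=\varpi(x_0)Q^b$, which is a probability measure. A bar on a measure denotes its image under $x\mapsto x_{T-\cdot}$.

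THEOREM 16. *Under (D), the entropy production exists and*
$$\mathrm{ep}=\frac2\kappa\int|\xi|^{2H-1}\nu_b(d\xi)+\mathrm E[\operatorname{div}b(X_0)]. \tag{18}$$
*Moreover, $\mathrm{Ent}(\bar P_T\mid Q)=\mathrm{ep}\cdot T+o(T)$.*

PROOF. *First step: reversal of $Q^b$.* For a fixed noise, the map $x_0\mapsto x_T$ has Jacobian determinant $\exp\int_0^T\operatorname{div}b(x_t)\,dt$. The reversed path solves the equation with drift $-b$ and the reversed noise, which has law $\gamma_T$. Changing variables from $x_0$ to $x_T$ gives
$$\bar Q^b=\exp\Big(-\int_0^T\operatorname{div}b(x_t)\,dt\Big)\,Q^{-b}.$$

Let $W$ be the Wiener process associated with $\beta(x)$, and let $u=\mathcal K_H^{-1}\int_0^\cdot b(x_s)\,ds$. The process $u$ is adapted, and $\int_0^T|u|^2=\|b(x)\|_T^2$ is finite almost everywhere under both $Q^b$ and $Q^{-b}$. By Girsanov's theorem ([19] and [16], Chapter 7), these measures are equivalent, and
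$$\frac{dQ^{-b}}{dQ^b}=\exp\Big(-2\int_0^Tu\cdot dW-2\|b(x)\|_T^2\Big).$$
Therefore
$$\Xi_T:=\log\frac{dQ^b}{d\bar Q^b}=2\int_0^Tu\cdot dW+2\|b(x)\|_T^2+\int_0^T\operatorname{div}b(x_t)\,dt .$$

*Second step: the mean of $\Xi_T$.* We have $P_T=\rho_T(x_0\mid\beta(x))\,Q^b$. By (17), $\mathrm E|\log\rho_T(X_0\mid B)|\le C$, and so $\mathrm{Ent}(P_T\mid Q)\le C$.

For $\theta>0$, the exponential of $\theta|\int u\cdot dW|-\frac{\theta^2}2\int|u|^2$ has $Q$-expectation at most $2$. The entropy inequality then gives
$$\theta\,\mathrm E_{P_T}\Big|\int_0^Tu\cdot dW\Big|\le\mathrm{Ent}(P_T\mid Q)+\log2+\frac{\theta^2}2\,\mathrm E\|b(X)\|_T^2 .$$
Take $\theta=T^{-1/2}$. By Lemma 14, the stochastic integral is $O(\sqrt T)$ in $L^1(P_T)$. Consequently,
$$T^{-1}\mathrm E[\Xi_T(X)]\longrightarrow2e_b+\mathrm E[\operatorname{div}b(X_0)].$$

*Third step: boundary terms.* We have
$$\mathrm{Ent}(P_T\mid\bar P_T)=\mathrm E\big[\log\rho_T(X_0\mid B)-\log\rho_T(X_T\mid\bar\beta)+\Xi_T(X)\big].$$
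Since $\bar P_T\ll Q^b$, the law of $(X_T,\bar\beta)$ is absolutely continuous with respect to $\mathrm{Leb}\otimes\gamma_T$. So Lemma 15 applies, and $\mathrm E|\log\rho_T(X_T\mid\bar\beta)|=o(T)$. This proves (18).

Finally, $\mathrm{Ent}(\bar P_T\mid Q)=\mathrm{Ent}(P_T\mid\bar Q)$ is given by the same expression with $\varpi(X_T)$ in place of $\rho_T(X_T\mid\bar\beta)$. The last assertion follows. □

6.3. *Expression in terms of the present.* For $h>0$, set
$$\mathcal A(h)=\mathrm E[b(X_0)\cdot(X_h-X_{-h})]=h\,\mathrm E\Big[b(X_0)\cdot\mathrm E[\Delta_hX_0+\Delta_{-h}X_0\mid X_0]\Big].$$
Let $\varphi$ be an even smooth probability density with compact support, and let $\varphi_\varepsilon=\varepsilon^{-1}\varphi(\cdot/\varepsilon)$. The operator $\Lambda\frac d{dt}$ has order $2H$, so the next formula identifies $\mathrm{ep}$ with a derivative of that order.

PROPOSITION 17. *Under (D),*
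$$\mathrm{ep}=-2\lim_{\varepsilon\to0}\int_0^\infty(\Lambda\varphi_\varepsilon)'(h)\,\mathcal A(h)\,dh. \tag{19}$$
*If, in addition, $b$ is a gradient and is $C^2$ with bounded second derivatives, then*
$$\mathrm{ep}=\frac{2\cot\pi H}{\pi}\int_0^\infty\frac{\mathcal A(h)}{h^{1+2H}}\,dh, \tag{20}$$
*and the integral converges absolutely.*

PROOF. The function $\psi_\varepsilon=(\Lambda\varphi_\varepsilon)'$ is odd. By (2) and scaling, $|\psi_\varepsilon(t)|\le C(\varepsilon+|t|)^{-1-2H}$. Lemma 2 and (1) give
$$-\int\psi_\varepsilon(t)\,\mathrm E[b(X_0)\cdot B_t]\,dt=\int_{-\infty}^0\mathrm E\big[\operatorname{tr}(\nabla b(X_0)J_{0,s})\big]\varphi_\varepsilon(s)\,ds\longrightarrow\tfrac12\mathrm E[\operatorname{div}b(X_0)].$$
On the other hand, the equation yields
$$\mathrm E[b(X_0)\cdot B_t]=\mathrm E[b(X_0)\cdot(X_t-X_0)]-\int\frac{\sin\xi t}{\xi}\,\nu_b(d\xi).$$
We have $\int\psi_\varepsilon(t)\sin(\xi t)\,dt=-\kappa^{-1}\xi|\xi|^{2H-1}\hat\varphi(\varepsilon\xi)$. Fubini's theorem applies, because
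$$\int|\psi_\varepsilon(t)|\min(|t|,|\xi|^{-1})\,dt\le C_\varepsilon(1+|\xi|^{2H-1}).$$
We obtain
$$-\int_0^\infty\psi_\varepsilon(h)\mathcal A(h)\,dh-\frac1\kappa\int|\xi|^{2H-1}\hat\varphi(\varepsilon\xi)\,\nu_b(d\xi)\longrightarrow\tfrac12\mathrm E[\operatorname{div}b(X_0)].$$
The second term on the left tends to $-e_b$, so (19) follows from (18).

Now let $b=\nabla U$. By stationarity and the trapezoidal rule,
$$\mathcal A(h)=\mathrm E[(b(X_0)+b(X_h))\cdot(X_h-X_0)]=2\mathrm E[U(X_h)-U(X_0)]+O(\mathrm E|X_h-X_0|^3).$$
Thus $\mathcal A(h)=O(h^{3H})$ near $0$, and $\mathcal A$ is bounded. Since $\psi_\varepsilon(h)\to G'(h)=-\pi^{-1}\cot(\pi H)\,h^{-1-2H}$, dominated convergence gives (20). □

6.4. *Vanishing of the entropy production.* It remains to show that a sublinear relative entropy forces exact reversibility. This is an analogue of the variational principle for Gibbs measures ([8], Chapter 15).

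We use the following form of Girsanov's theorem, due to Föllmer [6]. Suppose that under $Q$ the process $W$ is a Wiener process independent of $x_0$, and that the filtration is generated by $x_0$ and $W$. If $\mathrm{Ent}(P\mid Q)<\infty$, then $W=W'+\int_0^\cdot v$, where $v$ is adapted, $W'$ is a Wiener process under $P$ in the same filtration, and $\frac12\mathrm E_P\int_0^T|v|^2\le\mathrm{Ent}(P\mid Q)$.

THEOREM 18. *Under (D), the following statements are equivalent:*

1. *$X$ is reversible;*
2. *$X$ satisfies detailed balance;*
3. *$\mathrm E[\Delta_hX_0+\Delta_{-h}X_0\mid X_0]=0$ for all $h>0$;*
4. *$\mathrm{ep}=0$;*
5. *$b(x)=M(x-x_*)$ for some $x_*$ and some symmetric negative definite $M$.*

*In particular, every nonaffine drift has strictly positive entropy production.*

PROOF. Statement 1 implies 2. Under 2, the pairs $(X_0,X_h)$ and $(X_0,X_{-h})$ have the same law, which gives 3. By (19), 3 implies 4. By Proposition 5 and a translation, 5 implies 1.

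Assume 4. We will show that $b$ is a backward drift. Proposition 9 then shows that $\nabla b$ is constant and symmetric, and (D) gives 5. Set, for $t\in\mathbb R$,
$$\beta_t=\bar X_t-\bar X_0-\int_0^tb(\bar X_s)\,ds=2(X_{-t}-X_0)-B_{-t}.$$
We have to check Definition 1 for $\bar X$ and $\beta$.

*First step: approximation of $\beta$.* The law of $\bar X$ on $[0,T]$ is $\bar P_T$, and $\mathrm{Ent}(\bar P_T\mid Q)=o(T)$ by Theorem 16. Apply Föllmer's theorem and then the kernel $K_H$. On $[0,T]$, we get
$$\beta=B'+k,\qquad\mathrm E|k|_T^2=o(T),$$
where $B'=\int K_H\,dW'$ has law $\gamma_T$ and $k=\mathcal K_Hv$. A variable of the Gaussian space of $B'$ that is orthogonal to $B'|_{[0,\tau]}$ is a Wiener integral of $W'$ over $[\tau,T]$. It is therefore independent of $\bar X|_{[0,\tau]}$.

Let $h\in\mathcal D$ with $\int h=0$, and write $h_\tau=h(\cdot-\tau)$. For large $T$, the function $h_\tau$ is supported in $(0,T)$ whenever $\tau\in[T/3,2T/3]$. By (3), $k'$ extends to some $g\in\mathcal G$ with $\|g\|=|k|_T$. Plancherel's theorem gives
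$$\int_{T/3}^{2T/3}k(h_\tau)^2\,d\tau\le\kappa\,\sup_\xi\big(|\hat h(\xi)|^2|\xi|^{1-2H}\big)\,|k|_T^2 .$$
The supremum is finite because $\hat h(0)=0$. So there are deterministic times $\tau_T\in[T/3,2T/3]$ such that
$$\mathrm E\big|\beta(h_{\tau_T})-B'(h_{\tau_T})\big|^2\longrightarrow0. \tag{21}$$

*Second step: $\beta$ is a fractional Brownian motion.* By stationarity, the law of $\beta(h_\tau)$ does not depend on $\tau$. By (21), $\beta(h)$ has the law of $B(h)$ whenever $\int h=0$.

For general $h\in\mathcal D$, subtract $h^{(n)}=n^{-1}\varphi(\cdot/n)\int h$. Since $\|\beta_t\|_{L^2}\le C(1+|t|^H)$, both $\beta(h^{(n)})$ and $B(h^{(n)})$ are $O(n^{H-1})$ in $L^2$. Hence $\beta(h)$ has the law of $B(h)$ for all $h\in\mathcal D$, and $\beta$ has the law of $B$. The same argument shows that the $\beta(h)$ with $\int h=0$ are dense in the Gaussian space of $\beta$.

*Third step: nonanticipation.* By stationarity, it is enough to consider $s=0$. Let $\eta$ be a variable of the Gaussian space of $\beta$ orthogonal to the increments before $0$. Let $F=f(\bar X|_{[-r,0]})$ with $|f|\le1$. Given $\varepsilon>0$, choose $h\in\mathcal D$ with $\int h=0$ and $\|\eta-\beta(h)\|_{L^2}\le\varepsilon$.

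The projection of $\beta(h)$ on the span of the increments before $0$ has norm at most $\varepsilon$. The same is then true of the projection of $B'(h_\tau)$ on the span of $B'|_{[0,\tau]}$. So $B'(h_\tau)$ is within $\varepsilon$ in $L^2$ of a variable independent of $\bar X|_{[0,\tau]}$.

Shift time by $\tau_T$, which exceeds $r$ for large $T$, and use stationarity and (21). We obtain
$$\big|\mathrm E[Fe^{i\beta(h)}]-\mathrm E[F]\,\mathrm E[e^{i\beta(h)}]\big|\le2\varepsilon .$$
The same bound holds for $\eta$ with $4\varepsilon$ in place of $2\varepsilon$. Since $\varepsilon$, $r$ and $f$ are arbitrary, and $\eta$ may be replaced by any multiple of it, $\eta$ is independent of $(\bar X_t)_{t\le0}$. Thus $\bar X$ is a stationary solution with drift $b$. □

REMARK 19. For $b(x)=Ax$ satisfying (D), formula (18) gives $\mathrm{ep}=2\operatorname{tr}(A\Sigma A^\top)+\operatorname{tr}A$, with $\Sigma$ as in Proposition 5. This does not depend on $H$, and it is the value for Wiener noise. For a nonaffine gradient drift, by contrast, the entropy production is zero at $H=1/2$ and strictly positive at every other $H$.
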